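# RESOLUTION INTO FRONTS AND RAREFACTION WAVES IN NON-LOCAL BURGERS-LIKE EQUATIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

The non-local Burgers-like equation of Veksler and Zarmi is embedded in a class of equations with a general, strictly monotone, finite-range interaction. Neither integrability nor convexity of the flux is assumed. All bounded moving waves are classified, and every front is shown to be stable under perturbations of arbitrary size. A solution resolves into fronts and rarefaction waves, uniformly in space in the sense of local averages, if and only if its initial data have uniform mean values at both infinities.

Evolution equations in which the spatial coupling acts across a finite distance arise in the discretization of conservation laws, in traffic flow and in models of economic growth. A particularly simple one was introduced by Veksler and Zarmi [1]:

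$$u_t=\partial_x\exp\Big(\int_x^{x+\lambda}u(t,x')\,dx'\Big)\tag{1}$$

They solved it by the Forsyth-Hopf-Cole transformation and found a family of moving fronts. A broader question, raised by Gelfand [2] for viscous conservation laws, is whether every step-like disturbance ends up as a sequence of fronts and rarefaction waves. The viscous case has been studied in, e.g., [3-6]. In [7, 8], fronts are constructed for scalar monotone difference schemes. In [9], they are obtained for weak shocks of semi-discrete systems, and in [10], for a car-following model. In [11], resolution into waves is conjectured for the nearest-neighbor equation $\dot w_n=\varphi(w_n)(w_{n-1}-w_n)$, to which Eq. (1) can be reduced. In [12], convergence to a single front of that equation is proved, including sonic cases. In [13], the closest earlier work, the conjecture is proved under non-degeneracy assumptions on $\varphi$. With one neighbor, ordered profiles remain ordered and the number of crossings of two solutions does not grow. Both properties are in general lost with several neighbors. In this note, we solve Gelfand's problem for any finite number of shifts, commensurate or not, and for distributed interactions of finite range. No non-degeneracy of the flux is needed, and the class of initial data is the largest possible. The results are statements (I)-(III) below, of which (II) is the main one. In (II), the fronts are located up to $o(t)$; the logarithmic corrections found in [12, 13] for one neighbor are not pursued.

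To define the system, write $u=U_x$, and let $\Delta U(t,x)$ denote the function

$$z\mapsto U(t,x+z)-U(t,x)=\int_x^{x+z}u(t,x')\,dx'\qquad(|z|\le R)\tag{2}$$

The evolution equation is

$$U_t=F(\Delta U),\qquad\text{that is,}\qquad u_t=\partial_xF(\Delta U)\tag{3}$$

Here $F$ is a real functional on $C[-R,R]$. We assume that there are a finite positive measure $J\ne0$ on $[-R,R]$, with $J(\{0\})=0$, and Borel functions $A_g(z)$, such that

$$c\le A_g\le C,\qquad\Big|F(\tilde g)-F(g)-\int A_g\,(\tilde g-g)\,dJ\Big|\le C\int(\tilde g-g)^2\,dJ\tag{4}$$

The constants $c,C>0$ may depend on a bound for $|g|$ and $|\tilde g|$. We put $\Lambda=C\int dJ$. Examples are

$$F(g)=H\big(g(\lambda_1),\dots,g(\lambda_m)\big),\qquad F(g)=H\Big(\int g\,dJ\Big),\qquad F(g)=\int e^g\,dJ\tag{5}$$

where $H$ is any $C^2$ function with positive first derivatives, and the shifts $\lambda_j\ne0$ are arbitrary. Eq. (1) corresponds to $F(g)=e^{g(\lambda)}$. For $m=1$, the values $w_n=U_t(t,-n\lambda_1)$ obey the equation of [11-13].

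Eq. (3) has the solutions $px+f(p)t$, where the flux is

$$f(p)=F(z\mapsto pz)\tag{6}$$

Let $G$ be the closed additive group generated by $\operatorname{supp}J$. Either $G=\mathbb R$, or $G$ is a lattice, whose cosets evolve independently. The substitution $U\to-U$, $F(g)\to-F(-g)$ preserves Eq. (4). Hence, it suffices to treat steps that rise from left to right.

By the mean value theorem, the difference $W$ of two solutions obeys

$$W_t=\int A\,\Delta W\,dJ,\qquad c\le A=A(t,x,z)\le C\tag{7}$$

The analysis rests on four properties of such differences.

(a) *If $Z_t\le\int A\,\Delta Z\,dJ$, and $Z$ is bounded above on finite time intervals, then $\sup_xZ$ does not increase.* Let $M$ be the supremum of $Z$ over $0\le t\le T$. Then $Z_t+\Lambda Z\le\Lambda M$, so that $M\le e^{-\Lambda T}\sup_xZ(0,x)+(1-e^{-\Lambda T})M$. This gives $M\le\sup_xZ(0,x)$.

For bounded $u_0=U_0'$, Eq. (3) is an ordinary differential equation for $U-U_0$ in the space of bounded continuous functions, with a locally Lipschitz r.h.s. Property (a), applied to $\pm[U(t,x+h)-U(t,x)]$, shows that bounds on $u$ are preserved. Thus, the solution is unique and global, and $U_t$ is bounded and uniformly Lipschitz in $t$. Locally uniform limits of solutions with a common bound on $u$ are again solutions.

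Expanding $F(g+\varepsilon w)-F(g)$ about $g$ and about $\tilde g$, with $\varepsilon=\|g-\tilde g\|_\infty$, shows that the derivative of $F$ is Lipschitz on bounded sets. For continuous $u_0$, Eq. (3) may therefore be solved among $C^1$ functions with bounded derivative, and

$$u_t=\mathcal L_Uu,\qquad\mathcal L_UZ=\int A_{\Delta U}\,\Delta Z\,dJ\tag{8}$$

(b) *If $W$ is a Lipschitz solution of Eq. (7) on $\mathbb R\times G$, with finite supremum $M$, then a sequence of its translates converges to $M$ locally uniformly on $\mathbb R\times G$.* The argument is in the spirit of Choquet and Deny [14]. A solution $Z$ that is non-negative during $[t-T,t]$ obeys $Z_t+\Lambda Z\ge c\int Z(\cdot,x+z)\,dJ$ there. Hence,

$$Z(t,x)\ge c\int_0^T\!\!\int e^{-\Lambda\tau}Z(t-\tau,x+z)\,dJ(z)\,d\tau\tag{9}$$

Take a limit of translates of $M-W$ that vanishes at the origin. It also obeys Eq. (9). By iteration, it vanishes on $(-\infty,0]\times S$, where $S$ consists of the finite sums of points of $\operatorname{supp}J$. Every finite subset of $\mathbb R\times(S-S)$ has a translate in that set. As $S-S$ is dense in $G$, equicontinuity yields (b).

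(c) *The difference of two solutions cannot develop a high hump.* More precisely, define

$$B(W)=\sup_{x_1\le x_2\le x_3}\big[W(x_2)-\max\{W(x_1),W(x_3)\}\big]\tag{10}$$

If $|W_x|\le K$ at all times, then

$$B(W(t))\le\max\{B(W(0)),\,2RK\}\tag{11}$$

Indeed, for $\delta\le1/\Lambda$, Eq. (7) shows that $W(t+\delta,x)$ is an average of $W(t,\cdot)$ over $[x-R,x+R]$, up to a uniform error $O(\delta^2)$. Suppose that the bracket in Eq. (10) exceeds $2RK$ at time $t+\delta$. The three points are then more than $2R$ apart. Move $x_2$ to a maximum of $W(t,\cdot)$ within distance $R$, and $x_1,x_3$ to minima within distance $R$. Their order is unchanged. Therefore, $B(W(t+\delta))\le\max\{B(W(t))+O(\delta^2),2RK\}$. Iterating and letting $\delta\to0$ gives Eq. (11). This bound will replace the counting of crossings.

(d) *If $W=\tilde U-U$ and $k=4C/c$, both functions $Z=e^{\pm kW}$ obey $Z_t\le\mathcal L_UZ$.* Thus, as for viscous Hamilton-Jacobi equations, the Forsyth-Hopf-Cole transformation survives as an inequality. Put $g=\Delta U$, $w=\Delta W$ and $\bar w=\max(w,-2/k)$. Since $F(g+w)\le F(g+\bar w)$, Eq. (4) gives

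$$k[F(g+w)-F(g)]\le\int A_g\big[(1+k\bar w/2)^2-1\big]dJ\le\int A_g\,(e^{kw}-1)\,dJ\tag{12}$$

This is the assertion for the upper sign. The lower sign follows by symmetry.

We now turn to travelling waves, $u=\phi(\xi)$ with $\xi=x+Vt$. A front is a bounded wave with distinct limits $\phi(-\infty)=a$ and $\phi(+\infty)=b$.

**(I)** *For $a<b$, a front exists if and only if, for some $V$ and $\kappa$, Oleinik's chord condition holds:*

$$f(a)=Va+\kappa,\qquad f(b)=Vb+\kappa,\qquad f(p)<Vp+\kappa\quad(a<p<b)\tag{13}$$

*The front has velocity $-V$, is continuous, takes values in $[a,b]$, and is unique up to translation. For $a>b$, the graph of $f$ must instead lie above the chord. If $V\ne0$ or $G=\mathbb R$, every non-constant bounded travelling wave is a front.*

A travelling wave has $U=\Phi(\xi)+\gamma(t)$, with $\Phi'=\phi$ and $\gamma(0)=0$. Uniqueness for Eq. (3) makes $\gamma$ additive. Hence, $\gamma=\kappa t$, and

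$$V\Phi'+\kappa=F(\Delta\Phi)\tag{14}$$

For $V\ne0$, $\Phi$ is $C^1$. Put $G_V=\mathbb R$ for $V\ne0$, and $G_0=G$. For later use, we analyze all Lipschitz solutions of Eq. (14) on $G_V$, with intervals understood to be intersected with $G_V$.

Suppose that $Z$ is continuous ($C^1$ if $V\ne0$), and that $VZ'\le\int A\,\Delta Z\,dJ$. Then

$$\max_{[\xi_1,\xi_2]}Z\le\max_{[\xi_1-R,\xi_1]\cup[\xi_2,\xi_2+R]}Z\tag{15}$$

Otherwise, the maximum over $[\xi_1-R,\xi_2+R]$ is attained only in $(\xi_1,\xi_2)$. At a maximum point $\xi$, we have $VZ'=0$, so that $\xi+z$ is a maximum point for every $z\in\operatorname{supp}J$. This is impossible for a bounded set of points. The same proof applies on all of $\mathbb R$.

It follows that *a bounded difference $W$ of two solutions of Eq. (14) has limits at $\pm\infty$, and lies between them.* To see this, let $m=\inf W<M=\sup W$ and $0<2\varepsilon<M-m$. By (b), $W\ge M-\varepsilon$ on arbitrarily long intervals. By Eq. (15) for $-W$, the inequality also holds between any two such intervals, and hence on a half-line. Likewise, $W\le m+\varepsilon$ on a half-line. The two half-lines point in opposite directions, which cannot depend on $\varepsilon$.

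Apply this to $\Phi(\xi+h)-\Phi(\xi)$, with $h\in G_V$. Its limits at $-\infty$ and $+\infty$ are additive and continuous in $h$, so they equal $ah$ and $bh$. We call $a,b$ the end slopes. If $a=b$, $\Phi$ is affine. Taking limits of translates in Eq. (14) gives the two equalities in Eq. (13). If $a<p<b$ and $f(p)\ge Vp+\kappa$, Eq. (15) applies to $Z=p\xi-\Phi$. This is absurd, as $Z\to-\infty$ at both ends. Thus, Eq. (13) is necessary.

To construct the front, assume Eq. (13), and let $\Gamma=\max(a\xi,b\xi)$. Consider the functions on $\mathbb R$ with $a\le\Phi'\le b$, $\Phi\ge\Gamma$ and $\Phi-\Gamma\to0$ at $\pm\infty$. They form a complete space in the uniform metric. For $\varepsilon>0$, define

$$\mathcal T\Phi(\xi)=\int_0^\infty e^{-(\Lambda+\varepsilon)\tau}\big[\Lambda\Phi+F(\Delta\Phi)-\kappa+\varepsilon\Gamma\big](\xi-V\tau)\,d\tau\tag{16}$$

The map $\Phi\mapsto\Lambda\Phi+F(\Delta\Phi)$ preserves order, commutes with translations, and multiplies added constants by $\Lambda$. Hence, $\mathcal T$ preserves the bounds on $\Phi'$, and contracts distances by the factor $\Lambda/(\Lambda+\varepsilon)$. For $p=a,b$, the bracket is at least $(\Lambda+\varepsilon)p\xi+Vp$, and approaches this function at the corresponding end. The integral in Eq. (16) turns that function into $p\xi$. Thus, $\mathcal T$ maps the space into itself. Its fixed point obeys

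$$V\Phi_\varepsilon'+\kappa+\varepsilon(\Phi_\varepsilon-\Gamma)=F(\Delta\Phi_\varepsilon)\tag{17}$$

The third term is non-negative, is uniformly bounded by Eq. (17) itself, and has Lipschitz constant $O(\varepsilon)$.

Fix $0<\ell\in G$, and choose $\xi_\varepsilon$ with $\Phi_\varepsilon(\xi_\varepsilon+\ell)-\Phi_\varepsilon(\xi_\varepsilon)=(a+b)\ell/2$. Along a sequence $\varepsilon\to0$, $\Phi_\varepsilon(\xi_\varepsilon+\cdot)-\Phi_\varepsilon(\xi_\varepsilon)$ converges to a solution $\Phi$ of Eq. (14), with $\kappa$ replaced by $\kappa+\delta$, $\delta\ge0$. Its end slopes on $G_V$ lie in $[a,b]$ and solve $f(p)=Vp+\kappa+\delta$. Hence, $\delta=0$, and they belong to $\{a,b\}$. They differ, by the choice of $\xi_\varepsilon$. The order $b,a$ would require $f$ to lie above the chord, so the order is $a,b$.

Since $a\le\Phi'\le b$ on $\mathbb R$, it follows that for every real $h>0$,

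$$D_h(\xi)=\Phi(\xi+h)-\Phi(\xi)-ah\tag{18}$$

lies between $0$ and $(b-a)h$, and has these limits at $-\infty$ and $+\infty$. Property (d) and Eq. (15) give, for all $h,h'>0$,

$$\frac{e^{kD_h}-1}{e^{k(b-a)h}-1}\le\frac{1-e^{-kD_{h'}}}{1-e^{-k(b-a)h'}}\tag{19}$$

because the two sides are a subsolution and a supersolution of the same linear equation, with the same limits. Thus, $D_h/h\le D_{h'}/h'+O(h+h')$, and $D_h/h$ converges uniformly as $h\to0$. Consequently, $\phi=\Phi'$ is continuous and tends to $a$ and $b$, even when $V=0$.

For uniqueness, let $\Psi$ be any Lipschitz solution on $G_V$ with end slopes $a,b$. Put $W_s=\Psi-\Phi(\cdot+s)$ and $K=b-a$. By Eq. (15), a value of $W_s$ between two points lies within $RK$ of the interval spanned by its values at those points. Choose $\xi_1<\xi_2$ far apart and far to the right. For sufficiently negative $s$, we have $W_s(\xi_2)-W_s(\xi_1)>RK$. This forces

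$$W_s(\xi)\ge W_s(\xi_2)-RK\quad(\xi>\xi_2),\qquad W_s(\xi)\le W_s(\xi_1)+RK\quad(\xi<\xi_1)\tag{20}$$

Points far to the left, with large positive $s$, give bounds in the opposite directions. As each $W_s-W_0$ is bounded, $W_0$ is bounded, and so has limits. A shift by $s$ changes these limits by $-as$ and $-bs$. For one value of $s$ they coincide, and $W_s$ is then constant on $G_V$. If $\Psi'$ is a front on $\mathbb R$, then $W_s'\to0$ at infinity, so the limits coincide on $\mathbb R$ as well. Eq. (15) makes $W_s$ constant there too. This proves (I).

For Eq. (1), $f=e^{\lambda p}$, and the complete list of non-constant bounded moving waves is, up to translation,

$$\phi=\frac{ae^{a\xi}+be^{b\xi}}{e^{a\xi}+e^{b\xi}},\qquad V=\frac{e^{\lambda b}-e^{\lambda a}}{b-a}\tag{21}$$

The fronts of [1] are those with $ab=0$. The proviso at the end of (I) is needed, since every bounded $\lambda$-periodic function is a steady solution of Eq. (1).

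The fronts govern the long-time behavior of all step-like solutions. Given $u_-\le u_+$, let $\Sigma$ be the set on which $f$ equals its least concave majorant on $[u_-,u_+]$. Its complement consists of at most countably many gaps, $(a_i,b_i)$. Each gap obeys Eq. (13), and so carries a front $\phi_i=\Phi_i'$ with velocity $-V_i$. With $|\cdot|$ denoting Lebesgue measure, the rarefaction profile is

$$r_0(\zeta)=\big|\{p\in\Sigma:\,-f'(p)\le\zeta\}\big|\tag{22}$$

We say that $u_0$ has uniform means $u_\pm$ if, for every $\varepsilon>0$, there is a constant $C_\varepsilon$ such that

$$\Big|\int_I(u_0-u_\pm)\,dx\Big|\le\varepsilon|I|+C_\varepsilon\qquad\text{for all bounded intervals }I\subset\{\pm x\ge0\}\tag{23}$$

This allows arbitrarily slow approach to $u_\pm$, as well as large periodic or almost periodic oscillations.

**(II)** *Let $u_0$ be bounded and obey Eq. (23). There are positions $X_i(t)=-V_it+o(t)$ and a function $r$ such that the wave pattern*

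$$u^*(t,x)=u_-+r(t,x)+\sum_i\big[\phi_i(x-X_i(t))-a_i\big]\tag{24}$$

*satisfies, for every $h\in G$,*

$$\sup_{x\in G}\Big|\int_x^{x+h}(u-u^*)(t,x')\,dx'\Big|\xrightarrow{t\to\infty}0\tag{25}$$

*If $J$ has a density and $u_0$ is continuous, then also $\sup_x|u-u^*|\to0$.*

*When $r_0$ is continuous (e.g., for analytic, non-affine $f$), one may take $r=r_0(x/t)$. In general, $r(t,\cdot)$ is non-decreasing from $0$ to $|\Sigma|$, $\sup_x[r(t,x+1)-r(t,x)]\to0$, and $r(t,\zeta t)\to r_0(\zeta)$ wherever $r_0$ is continuous.*

*Conversely, Eq. (25) for one $h>0$ in $G$ implies Eq. (23).*

When $G$ is a lattice, translating the data gives the same statement on each coset, with its own $X_i$ and $r$.

To prove (II), we identify all local limits of the solution, as is done for viscous shocks in [6] and for reaction-diffusion fronts in [15]. A local limit is a locally uniform limit

$$Y(t,x)=\lim_n\,[U(t_n+t,x_n+x)-U(t_n,x_n)],\qquad t_n\to\infty,\quad x_n\in G\tag{26}$$

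Every such sequence has a convergent subsequence. Let $\Omega$ be the set of local limits, and $\Omega_\zeta$ the subset obtained with $x_n/t_n\to\zeta\in[-\infty,\infty]$. These are compact sets of solutions defined for all real $t$. They are invariant under $Y\mapsto Y(\tau+\cdot,h+\cdot)-Y(\tau,h)$, for $(\tau,h)\in\mathbb R\times G$. We call $Y$ a plateau of slope $p$ if $Y=px+f(p)t$ on $\mathbb R\times G$.

*For $(\tau,h)\in\mathbb R\times G$, the maximum and minimum of $Y(\tau,h)$ over $\Omega$, or over $\Omega_\zeta$, are attained at plateaus.* Let $M$ be the maximum. For a maximizer, the increment $Y(\tau+\cdot,h+\cdot)-Y$ has supremum $M$ on $\mathbb R\times G$. By (b), the members of the set for which this increment is identically $M$ form a non-empty subset, again compact and invariant. Repeat the construction inside it, successively, for a dense sequence of pairs $(\tau,h)$. A member of the intersection of these nested sets has constant increments. It is therefore linear on $\mathbb R\times G$, and Eq. (3) makes it a plateau. The minimum is treated in the same way.

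Next, define

$$E(\zeta)=\max_{u_-\le p\le u_+}\,[p\zeta+f(p)]\tag{27}$$

Let $P(\zeta)\subset\Sigma$ be the set of maximizers, with $P(\pm\infty)=\{u_\pm\}$. We claim that *the slope $p$ of a plateau in $\Omega_\zeta$ belongs to $P(\zeta)$.*

By Eq. (23) and (a), for all $h>0$,

$$(u_--\varepsilon)h-2C_\varepsilon\le U(t,x+h)-U(t,x)\le(u_++\varepsilon)h+2C_\varepsilon\tag{28}$$

Thus, $p\in[u_-,u_+]$. This settles the claim when $u_-=u_+$, so assume $u_-<u_+$.

Let $\tilde U$ be any solution with $u_-+\varepsilon\le\tilde U_x\le u_+-\varepsilon$. At $t=0$, $U-\tilde U$ rises by at most $C_\varepsilon$ over any interval in $x\le0$, and falls by at most $C_\varepsilon$ over any interval in $x\ge0$. Hence, initially $B\le C_\varepsilon$, and (c) gives

$$B\big(U(t)-\tilde U(t)\big)\le B_\varepsilon\tag{29}$$

with $B_\varepsilon$ independent of $t$ and $\tilde U$. This is a coarse version of the steepness property used in [15].

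Suppose that $p$ lies in a gap. Lower the chord of that gap slightly, keeping it above $(p,f(p))$. The maximal interval around $p$ on which $f$ lies below the new line obeys Eq. (13), and its closure lies inside the gap. Let $\Phi'$ be its front. Use this front in Eq. (29), centered at $x_n$ at time $t_n$. In the limit, $px-\Phi(x)$ has humps of bounded height on $G$. But it tends to $-\infty$ at both ends. This contradiction shows that $p\in\Sigma$.

To relate $p$ to $\zeta$, we need the large-scale limit

$$U(t,\zeta t)/t\to E(\zeta)\qquad(\zeta\in\mathbb R)\tag{30}$$

For $u_-<q<u_+$, $U_0-qx$ is bounded below. By (a), so is $U-qx-f(q)t$, which gives the lower bound in Eq. (30). For the upper bound, choose $\tau>0$ with $h=\zeta\tau\in G$. Since the maximum over $\Omega$ is attained at a plateau,

$$\limsup_n\,[U((n+1)\tau,(n+1)h)-U(n\tau,nh)]\le\max_\Omega Y(\tau,h)\le\tau E(\zeta)\tag{31}$$

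Summation over $n$ and the Lipschitz continuity of $U$ complete the proof of Eq. (30).

Now suppose that $\max P(\zeta)<q<p$, and put $W_n(x)=U(t_n,x)-qx$. For $N\in G$, $W_n(x_n)-W_n(x_n-N)\to(p-q)N$, which is arbitrarily large. For finite $\zeta$, the right derivative of $E$ is $\max P(\zeta)$. By Eq. (30), $W_n((\zeta+\delta)t_n)-W_n(x_n)\to-\infty$ for small $\delta>0$. For $\zeta=-\infty$, Eq. (23) gives instead

$$W_n(0)-W_n(x_n)=(u_--q+o(1))|x_n|+O(t_n)\to-\infty\tag{32}$$

In both cases, there is a hump at $x_n$ that violates Eq. (29). The case $p<\min P(\zeta)$ is excluded symmetrically. Finally, a point of $\Sigma$ between two maximizers is itself a maximizer, since the majorant is affine between them. The claim follows.

We can now show that *on $\mathbb R\times G$, every local limit is a plateau or the front of a gap.* For $\zeta=\pm\infty$, only the slope $u_\pm$ occurs. The maximum and minimum of every increment then coincide, and all members of $\Omega_\zeta$ are plateaus.

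For finite $\zeta$, all plateaus in $\Omega_\zeta$ have $Y(\tau,\zeta\tau)=E(\zeta)\tau$ whenever $\zeta\tau\in G$. Hence, so do all members of $\Omega_\zeta$. By invariance, each of them has the form

$$Y(t,x)=\Psi(x-\zeta t)+E(\zeta)t\qquad(x\in G)\tag{33}$$

Here $\Psi$ is a Lipschitz solution of Eq. (14) on $G_V$, with $V=-\zeta$ and $\kappa=E(\zeta)$. Its end slopes, $\alpha$ and $\beta$, are slopes of plateaus in $\Omega_\zeta$, and so belong to $P(\zeta)$. If $\alpha=\beta$, $Y$ is a plateau. The case $\alpha>\beta$ is impossible, as $f(p)\le Vp+\kappa$ on $[u_-,u_+]$. If $\alpha<\beta$, Eq. (13) shows that $(\alpha,\beta)$ is a gap $(a_i,b_i)$. By uniqueness, $\Psi$ is a translate of $\Phi_i$, up to a constant.

It remains to assemble the pattern. For $u_-<p<u_+$, let $x_p(t)$ be the leftmost minimum point of $U(t,x)-px$ on $G$. It is non-decreasing in $p$. If the limit in Eq. (26) has end slopes $\alpha\le\beta$, then

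$$x_n-x_p(t_n)\quad\begin{cases}\to+\infty&p<\alpha\\ \text{is bounded}&\alpha<p<\beta\\ \to-\infty&p>\beta\end{cases}\tag{34}$$

Indeed, for $p<\beta$, $Y(0,N)-pN\to\infty$ as $N\to+\infty$ in $G$. Hence, $x_p(t_n)-x_n$ is bounded above, or else the points $x_n<x_n+N<x_p(t_n)$ would violate Eq. (29). Similarly, it is bounded below for $p>\alpha$. For $p\notin[\alpha,\beta]$, it has no bounded subsequence, because $Y(0,x)-px$ has no minimum on $G$.

Take $x_n=x_p(t_n)$, with $x_n/t_n\to\zeta$. Eq. (34) gives $\alpha\le p\le\beta$, where $\alpha,\beta\in P(\zeta)$. Consequently,

$$x_p(t)/t\to-f'(p)\quad(p\in\Sigma),\qquad x_p(t)/t\to-V_i\quad(a_i<p<b_i)\tag{35}$$

Moreover, for $p=(a_i+b_i)/2$, every local limit at $x_p(t)$ is the $i$'th front. We may therefore choose $X_i(t)$ so that, locally uniformly in $x\in G$,

$$U(t,x_p+x)-U(t,x_p)-\big[\Phi_i(x_p-X_i+x)-\Phi_i(x_p-X_i)\big]\to0\tag{36}$$

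The difference $x_p-X_i$ stays bounded as $t\to\infty$, since otherwise one of these limits would be affine in $x$. Thus, $X_i=-V_it+o(t)$. Define

$$r(t,x)=\big|\{p\in\Sigma\cap(u_-,u_+):\,x_p(t)\le x\}\big|\tag{37}$$

By Eq. (35), $r(t,\zeta t)\to r_0(\zeta)$ at continuity points. By monotonicity, the convergence is uniform if $r_0$ is continuous.

Consider any convergent sequence in Eq. (26), and evaluate Eq. (24) at $(t_n,x_n+x)$, with $x$ fixed. By Eq. (34), $r$ tends to $|\Sigma\cap(u_-,\alpha)|$. This limit is independent of $x$, which proves the asserted flattening of $r$. Gaps below $\alpha$ contribute their lengths, and gaps above $\beta$ contribute zero. Limits may be taken termwise, as $0\le\phi_i-a_i\le b_i-a_i$. Together with $u_-$, these contributions add up to $\alpha$.

If $Y$ is a plateau, then $u^*(t_n,x_n+x)\to\alpha$. If $(\alpha,\beta)=(a_j,b_j)$, then $x_n-X_j(t_n)$ has a finite limit $d$ along a subsequence. In that case, $u^*(t_n,x_n+x)\to\phi_j(x+d)$, while Eq. (36) gives $Y(0,h)=\Phi_j(h+d)-\Phi_j(d)$ for $h\in G$. In both cases, $\int_{x_n}^{x_n+h}(u-u^*)\,dx'\to0$. As the sequence was arbitrary, Eq. (25) follows.

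If $J$ has a density, then $G=\mathbb R$. For continuous $u_0$, put $u_n(t,z)=u(t_n+t,x_n+z)$. At $z=0$, Eq. (8) reads

$$\partial_tu_n(t,0)=-\Big(\int A_n\,dJ\Big)u_n(t,0)+\int A_n\,u_n(t,z)\,dJ(z)\tag{38}$$

For each $t$, the coefficients $A_n$ converge to $A_{\Delta Y(t,0)}$ in $L^1(J)$, and $u_n\to Y_x$ weak-* in $L^\infty$. Both integrals therefore converge boundedly. The first is at least $c\int dJ$, so the limiting equation has only one solution that is bounded for all $t$, namely $Y_x(t,0)$. Hence, $u(t_n,x_n)\to Y_x(0,0)$, which is also the limit of $u^*(t_n,x_n)$. This gives convergence without averaging.

For the converse, fix $t$ so large that the supremum in Eq. (25) is below $\varepsilon h/2$. As $u^*(t,\pm\infty)=u_\pm$, summation over intervals of length $h$ gives the inequality in Eq. (23) for $u(t,\cdot)$. Since $U(t,\cdot)-U_0$ is bounded, it holds for $u_0$ with another constant. This proves (II).

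For a single front, the position is determined exactly when the perturbation has a finite net mass. Sonic and stationary fronts are included.

**(III)** *Let $\phi$ be any front, and let $u_0$ be bounded. Suppose that the improper integral $\int(u_0-\phi)\,dx=(b-a)\sigma$ converges at both ends. Then*

$$\sup_x\Big|\int_{-\infty}^x\big[u(t,x')-\phi(x'+Vt+\sigma)\big]dx'\Big|\xrightarrow{t\to\infty}0\tag{39}$$

*If, in addition, $u_0$ is continuous and has the limits $a,b$, then $\sup_x|u(t,x)-\phi(x+Vt+\sigma)|\to0$.*

We may take $a<b$ and absorb $\sigma$ into $\Phi$. With a suitable additive constant, $W=U-\Phi(\xi)-\kappa t$ initially vanishes at both infinities. Let $\mathcal L_\Phi$ be the operator of Eq. (8) for the front, and $Q_t$ the flow of $Z_t=\mathcal L_\Phi Z$, written in the variable $\xi$. It is an order-preserving semigroup on bounded continuous functions. We first show that $Q_tZ_0\to0$ uniformly whenever $Z_0$ vanishes at infinity.

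For $s>0$, take $D_s$ from Eq. (18), and put

$$\tilde D_s=\Phi(\xi-s)-\Phi(\xi)+bs,\qquad\psi=\min\{1-e^{-kD_s},\,1-e^{-k\tilde D_s}\}\tag{40}$$

The function $\psi$ is non-negative and vanishes at infinity. As $s\to\infty$, it tends to $1$ on bounded sets. Hence, $|Z_0|\le\varepsilon+2\|Z_0\|_\infty\psi$ for large $s$, and it suffices to treat $\psi$.

By (d) and (a), $Q_t\psi\le\psi$, so $Q_t\psi$ decreases to a limit $\psi_\infty$. Suppose that $\max Q_t\psi\to M>0$. The nested compact sets $\{Q_t\psi\ge M\}$ then have a non-empty compact intersection, $\{\psi_\infty=M\}$. Apply Eq. (9) to $\max Q_t\psi-Q_{t'}\psi$ on $t\le t'\le t+1$, and let $t\to\infty$. If $\xi$ is in the intersection, so is $\xi-V\tau+z$ for almost every $(\tau,z)$. By closedness, so is $\xi+z$ for every $z\in\operatorname{supp}J$. This contradicts compactness.

Properties (d) and (a) now yield Eq. (39), because

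$$e^{\pm kW(t)}-1\le Q_t\big(e^{\pm kW(0)}-1\big)\to0\tag{41}$$

For the last assertion, fix $\varepsilon>0$. Choose $X$ such that $|u_0-a|\le\varepsilon$ and $|W(0,x)|\le\varepsilon$ for $x\le-X$. By (d), $\Theta=1-\exp[-k(D_s(\xi)-W+\varepsilon)]$ obeys $\Theta_t\ge\mathcal L_U\Theta$. For large $s$, it is initially non-negative, and at least $1/2$ on $x\ge-X$. By Eq. (8) and (a), at all times,

$$|u-a|\le\varepsilon+2\|u_0-a\|_\infty\Theta\le\varepsilon+2k\|u_0-a\|_\infty\big(D_s(\xi)+|W|+\varepsilon\big)\tag{42}$$

A similar bound, with $\tilde D_s$, holds for $|u-b|$. Put $v=u-\phi(\xi)$. These bounds show that, for every $\eta>0$, there is a continuous, compactly supported $\chi$ such that $|v|\le\eta+\chi(\xi)$ for all large $t$. Also, $v_t-\mathcal L_\Phi v=(\mathcal L_U-\mathcal L_\Phi)u=O(\|W(t)\|_\infty)$. Hence, by (a),

$$\|v(t+T)\|_\infty\le\eta+\|Q_T\chi\|_\infty+O\big(T\|W(t)\|_\infty\big)\tag{43}$$

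Letting $t\to\infty$, then $T\to\infty$, and then $\eta\to0$ proves (III).

Finally, the averaging in Eq. (25) cannot be dropped in general, even for smooth monotone data. Take Eq. (1) with $\lambda>0$ and $u_0=-\tanh x$. The limiting pattern is a rarefaction wave, which vanishes on the ray $x=-\lambda t$. The solution formula of [1] gives $u=\partial_x\ln\sum_{n\ge0}(t^n/n!)\operatorname{sech}(x+n\lambda)$. Put $t=N$, an integer, and $n=N+j$. The ratios $N^jN!/(N+j)!$ are at most $1$, and tend to $1$. By dominated convergence,

$$u(N,\theta-N\lambda)\xrightarrow{N\to\infty}\partial_\theta\ln\sum_{j\in\mathbb Z}\operatorname{sech}(\theta+j\lambda)\tag{44}$$

The sum has the positive Fourier coefficients $(\pi/\lambda)\operatorname{sech}(\pi^2m/\lambda)$, and so attains its maximum only on $\lambda\mathbb Z$. The rarefaction wave thus carries permanent ripples, and Eq. (25) fails for every $h\notin G$.
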